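# Smooth norms on dense subspaces need not exist, but smooth bumps always do

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Hájek and Russo asked whether every Banach space has a dense subspace with a $C^k$-smooth norm. We answer this negatively in ZFC, even for Gâteaux smoothness. We construct a Banach space in which every dense subspace, under every equivalent norm, contains an isometric copy of every finite-dimensional normed space. We also give a counterexample of the form $C(K)$. In the other direction, every Banach space has a dense subspace with a Lipschitz $C^\infty$-smooth bump and $C^\infty$-smooth partitions of unity.

## 1. Known results and new results

All spaces are real, and subspaces are linear but not necessarily closed. A function $g$ on a normed space $X$ *locally depends on finitely many coordinates* (is LFC) at $x$ if $g=G\circ\Phi$ near $x$, for some bounded linear $\Phi\colon X\to\mathbb R^k$ and some function $G$ on $\mathbb R^k$. We call $g$ *regular at $x$* if $G$ can be taken $C^\infty$-smooth. Thus a regular function is both $C^\infty$-smooth and LFC. For norms, these properties are required only away from $0$. A norm is *polyhedral* if the unit ball of every finite-dimensional subspace is a polytope.

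Dantas, Hájek and Russo [2] posed the following question; see also [3, Problem 1.1].

> Does every Banach space have a dense subspace that admits an equivalent $C^k$-smooth norm?

For separable spaces, the answer is yes by Vanderwerff [12] ($k=1$), Hájek [7] ($k=\infty$) and [2] (analytic norms). In [2] it is also proved that the span of a long unconditional basis has a $C^\infty$-smooth norm. The strongest general positive result is the following.

**Theorem** (Dantas–Hájek–Russo [3]). *Let $Y$ be the linear span of the vectors of a fundamental biorthogonal system in a Banach space. Then $Y$ admits a polyhedral LFC norm, a $C^\infty$-smooth LFC norm, and a $C^1$-smooth locally uniformly rotund norm. It also admits a $C^\infty$-smooth LFC bump, and locally finite, $\sigma$-uniformly discrete, $C^\infty$-smooth LFC partitions of unity.*

On the negative side, no dense subspace of $c_0(\omega_1)$ has an analytic norm [2]. For $k\le\infty$, the known obstructions concern particular subspaces. The finitely valued, countably supported functions on $\omega_1$ admit no Gâteaux smooth norm [2, Theorem C]. Nonseparable operator ranges in $\ell_1(\Gamma)$ admit no Fréchet smooth norm [4]. In both cases the ambient space has another dense subspace with a $C^\infty$-smooth norm, by [3]. To our knowledge, the question was open for every $1\le k\le\infty$.

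We determine which of the conclusions above hold, on some dense subspace, in an arbitrary Banach space. All three conclusions about norms can fail. Those about bumps and partitions of unity always hold.

**Theorem 1.** *There is a Banach space $X$ of density $\beth_{\omega_2}$ with the following property. If $Y$ is any dense subspace of $X$ and $N$ is any equivalent norm on $Y$, then:*

*(a) $(Y,N)$ contains a linearly isometric copy of every finite-dimensional normed space;*

*(b) some nonzero point of $(Y,N)$ has infinitely many linearly independent norming functionals.*

*In particular, $N$ is not Gâteaux smooth, not strictly convex, not polyhedral, and not LFC.*

**Theorem 2.** *There is a compact Hausdorff space $K$ such that every dense subspace of $C(K)$, under every equivalent norm, contains $\ell_\infty^n$ isometrically for all $n$ and satisfies (b). In particular, no such norm is Gâteaux smooth, strictly convex, or LFC.*

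**Theorem 3.** *Every normed space $X$ has a dense subspace $Y$ with the following properties.*

*(a) Let $Z$ be a Banach space, and let $f\colon X\to Z$ and $\varepsilon\colon X\to(0,\infty)$ be continuous. There is a continuous $g\colon X\to Z$, regular on an open set containing $Y$, with $\|g(x)-f(x)\|\le\varepsilon(x)$ for all $x$.*

*(b) If moreover $Z=\mathbb R$, $f$ is $\Lambda$-Lipschitz and $\varepsilon$ is constant, then $g$ can be taken $(\Lambda+\varepsilon)$-Lipschitz.*

*(c) $Y$ admits a Lipschitz $C^\infty$-smooth LFC bump. It also admits locally finite, $\sigma$-uniformly discrete, $C^\infty$-smooth LFC partitions of unity.*

*(d) For every equivalent norm $N$ on $Y$ and every $\varepsilon>0$, there is a function $q$ on $Y$, regular on $Y\setminus\{0\}$, with $q(ty)=|t|q(y)$ and $N\le q\le(1+\varepsilon)N$.*

The function in (d) satisfies $q(x+y)\le(1+\varepsilon)(q(x)+q(y))$. So for $k=\infty$ the answer to the question becomes positive as soon as the triangle inequality is relaxed by a factor $1+\varepsilon$.

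**Methods and credit.** To prove Theorem 1 we maximise $N$ over the vectors of the unit ball that vanish on a small set. This type of argument goes back to Day [1] and Partington [10], and a version is used in [2]. The difficulty is that a dense subspace may miss the resulting extremal vectors. We therefore build $X$ so that suitable sums of extremal vectors are rigid: any approximation can be corrected to agree with the sum exactly on a tail of its support. A $\Delta$-system argument then cancels the remaining error. The construction is a diagonalisation with almost disjoint families, in the general tradition of Ostaszewski [9].

The proof of Theorem 3 starts from a transfinite version of a coefficient estimate in [2, proof of Theorem 3.3]. Banach spaces with smooth bumps but no smooth norms were first constructed by Haydon [8].

## 2. Two combinatorial lemmas

We identify an ordinal with the set of its predecessors, so $D\setminus\xi=\{t\in D:t\ge\xi\}$. Put
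$$\kappa=\beth_{\omega_2},\qquad S=\{\beth_\alpha:\alpha<\omega_2,\ \operatorname{cf}\alpha=\omega_1\}.$$
The cardinal $\kappa>\omega_2$ is a strong limit of cofinality $\omega_2$. Every $\delta\in S$ is a strong limit of cofinality $\omega_1$, with $\delta>2^{\omega_1}$.

Let $L$ be the Banach space of bounded functions $x\colon\kappa\to\mathbb R$ with $|\operatorname{supp}x|\le\omega_1$, with the supremum norm $\|\cdot\|$. Every such support is bounded in $\kappa$. For $\delta\in S$, let $L_\delta$ consist of those $x\in L$ whose support is a bounded subset of $\delta$. The strong limit property gives $|L|=\kappa$ and $|L_\delta|=\delta$.

Let $\mathcal E$ be the set of all normed spaces whose underlying vector space is $\mathbb R^n$ for some $n\ge1$. Then $|\mathcal E|=2^\omega$.

### Tests

Let $\delta\in S$. A *$\delta$-test* is a pair $(D,G)$, where $D$ is an unbounded subset of $\delta$ of cardinality $\omega_1$, and $G$ is a nonzero finite-dimensional subspace of $L$ such that
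$$\operatorname{supp}g\subseteq D,\qquad \sup_{t\in D\setminus\xi}|g(t)|=\|g\|\qquad(g\in G,\ \xi<\delta).$$

A vector $x\in L$ *passes* the test if $x=g$ on $D\setminus\xi$ for some $g\in G$ and $\xi<\delta$. This $g$ is unique, and we denote it by $Qx$. The vectors passing the test form a subspace, and $Q$ is a norm-one linear projection of that subspace onto $G$. We need two observations.

**(P1)** Whether $x$ passes depends only on $x|_\delta$. If $x$ vanishes on $D\setminus\xi$ for some $\xi<\delta$, then it passes.

**(P2)** If $(x_n)$ is a bounded sequence of vectors passing the test and $x_n\to x$ pointwise, then $x$ passes.

The first is immediate. For the second, $\operatorname{cf}\delta>\omega$ gives one $\xi<\delta$ with $x_n=Qx_n$ on $D\setminus\xi$ for all $n$. A subsequence of $(Qx_n)$ converges to some $g\in G$, and then $x=g$ on $D\setminus\xi$.

A family of $\delta$-tests $(D_\eta,G_\eta)$ is *separated* if $D_\eta\cap D_\zeta$ is bounded in $\delta$ whenever $\eta\ne\zeta$.

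We use the $\Delta$-system lemma of Erdős and Rado [6] in the following form. *If $\lambda=(2^{\omega_1})^+$ and $(\Sigma_\eta)_{\eta<\lambda}$ are sets of cardinality at most $\omega_1$, then there are a set $R$ and a set of $\lambda$ indices such that $\Sigma_\eta\cap\Sigma_\zeta=R$ for any two distinct indices $\eta,\zeta$ from it.*

**Lemma 4.** *Let $(D_\eta,G_\eta)_{\eta\in J}$ be a separated family of $\delta$-tests with $|J|>\delta$. Let $X$ be a subspace of $L$ that contains every $G_\eta$ and whose elements pass all these tests. Let $Y$ be a dense subspace of $X$, and let $A\subseteq\kappa$ with $|A|<\delta$.*

*Then there are $\eta\in J$, $\xi<\delta$ and a linear map $U\colon G_\eta\to Y$ such that, for all $g\in G_\eta$,*
$$\|Ug\|\le\|g\|,\qquad Ug=0\text{ on }A,\qquad Ug=g\text{ on }D_\eta\setminus\xi.$$

*Proof.* Fix $\eta\in J$, and let $Q$ be the projection associated with this test. Choose $E_\eta\in\mathcal E$ and a linear isometry $T_\eta$ of $E_\eta$ onto $G_\eta$.

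By density, there is a linear $W\colon G_\eta\to Y$ with $\|Wg-g\|\le\|g\|/3$. Then also $\|QWg-g\|\le\|g\|/3$. Hence $QW$ is invertible on $G_\eta$, with $\|(QW)^{-1}\|\le3/2$, and $\|W-QW\|\le2/3$. Put
$$V_\eta=W(QW)^{-1}T_\eta\colon E_\eta\to Y.$$
Then $QV_\eta=T_\eta$, and $V_\eta-T_\eta=(W-QW)(QW)^{-1}T_\eta$ has norm at most $1$.

Since $E_\eta$ is finite-dimensional, there is $\xi_\eta<\delta$ such that
$$V_\eta e=T_\eta e\quad\text{on }D_\eta\setminus\xi_\eta\qquad(e\in E_\eta).\tag{1}$$
Outside $D_\eta$ we have $V_\eta e=(V_\eta-T_\eta)e$. Together with (1), this gives
$$|(V_\eta e)(t)|\le\|e\|\qquad(e\in E_\eta,\ t\in\kappa\setminus\xi_\eta).\tag{2}$$

Define $v_\eta\colon\kappa\to E_\eta^*$ by $v_\eta(t)(e)=(V_\eta e)(t)$. Since $\delta$ is a strong limit and $|A|<\delta$, the triple
$$\big(E_\eta,\ \xi_\eta,\ v_\eta|_{A\cup\xi_\eta}\big)$$
takes at most $\delta$ values. As $|J|>\delta>2^{\omega_1}$, it is constant on a set of $\lambda=(2^{\omega_1})^+$ indices. Write $E$ and $\xi^*$ for its first two entries on that set.

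Apply the $\Delta$-system lemma to the sets $\Sigma_\eta=D_\eta\cup\operatorname{supp}v_\eta$ with these indices. We obtain $\lambda$ indices whose sets have a common pairwise intersection $R$, where $|R|\le\omega_1$. The pair $(v_\eta|_R,\ D_\eta\cap R)$ takes at most $2^{\omega_1}$ values. So it is the same for two distinct remaining indices $\eta$ and $\zeta$.

In particular, $D_\eta\cap R\subseteq D_\eta\cap D_\zeta$ is bounded in $\delta$. Choose $\xi\in[\xi^*,\delta)$ with $D_\eta\cap R\subseteq\xi$.

For $e\in E$, the vector $(V_\eta-V_\zeta)e$ vanishes on $A\cup\xi^*\cup R$. At any other point, at most one of $V_\eta e$ and $V_\zeta e$ is nonzero. By (2), $\|(V_\eta-V_\zeta)e\|\le\|e\|$.

Finally, $D_\eta\setminus\xi$ is contained in $\Sigma_\eta\setminus R$, where $V_\zeta e$ vanishes. By (1), $(V_\eta-V_\zeta)e=T_\eta e$ on $D_\eta\setminus\xi$. Thus $U=(V_\eta-V_\zeta)T_\eta^{-1}$ has the required properties. ∎

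### Ladders

A set $H\subseteq L_\delta$ of norm-one vectors is *$\delta$-rich* if, for every $A\subseteq\delta$ with $|A|<\delta$, some member of $H$ vanishes on $A$.

A *$\delta$-ladder in $H$* is a sequence $\mathbf h=(h_i)_{i<\omega_1}$ in $H$ such that $\operatorname{supp}h_i\subseteq[\xi_i,\xi_{i+1})$ for some strictly increasing sequence $(\xi_i)_{i<\omega_1}$ cofinal in $\delta$. We write $D(\mathbf h)=\bigcup_i\operatorname{supp}h_i$. This is an unbounded subset of $\delta$ of cardinality $\omega_1$.

**Lemma 5.** *Let $\delta\in S$, and let $(H_\eta)_{\eta<2^\delta}$ be $\delta$-rich sets, with repetitions allowed. There are $\delta$-ladders $\mathbf h^\eta$ in $H_\eta$ such that $D(\mathbf h^\eta)\cap D(\mathbf h^\zeta)$ is bounded in $\delta$ whenever $\eta\ne\zeta$.*

*Proof.* Let $H$ be $\delta$-rich. We first claim that for each ordinal $\xi<\delta$ and each cardinal $\mu<\delta$, there is $\xi'<\delta$ such that $H$ has $\mu$ disjointly supported members with supports in $[\xi,\xi')$.

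Put $\nu=\max(\mu,\omega_1)^+<\delta$. By richness, we can recursively choose $\nu$ members of $H$, each vanishing on $\xi$ and on the supports of its predecessors. Each support is bounded in $\delta$, and $\nu$ is regular and larger than $\operatorname{cf}\delta$. Hence $\nu$ of the supports have a common bound below $\delta$. This proves the claim.

Apply the claim repeatedly, with $\xi=\xi_i$ and $\mu=2^{|\xi_i|}$, taking suprema at limit stages. Enlarging the successor terms if necessary, we obtain a strictly increasing sequence $(\xi_i)_{i<\omega_1}$ cofinal in $\delta$, and pairwise disjointly supported vectors
$$h_{i,b}\in H,\qquad \operatorname{supp}h_{i,b}\subseteq[\xi_i,\xi_{i+1})\qquad(i<\omega_1,\ b\subseteq\xi_i).$$

For $B\subseteq\delta$, consider the ladder $\mathbf h_B=(h_{i,B\cap\xi_i})_{i<\omega_1}$. If $B\ne B'$, then $B\cap\xi_i\ne B'\cap\xi_i$ for all large $i$. So $D(\mathbf h_B)\cap D(\mathbf h_{B'})$ is bounded in $\delta$.

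Let $D\subseteq\delta$ have cardinality $\omega_1$. The map $B\mapsto D\cap D(\mathbf h_B)$ is injective on the set of those $B$ for which this intersection is unbounded. There are therefore at most $2^{\omega_1}$ such $B$.

Now choose $\mathbf h^\eta$ by recursion on $\eta<2^\delta$, applying the above to $H=H_\eta$. The earlier ladders exclude at most $|\eta|\cdot2^{\omega_1}<2^\delta$ of the $2^\delta$ candidates $\mathbf h_B$. Choose any remaining candidate. ∎

## 3. Proof of Theorem 1

### Construction of the space

For each $E\in\mathcal E$, fix norm-one functionals $(w_i)_{i<\omega_1}$ in $E^*$ such that
$$\sup_{i\ge j}|w_i(e)|=\|e\|\qquad(e\in E,\ j<\omega_1).\tag{3}$$
For example, list a countable dense subset of the dual sphere, repeating each element uncountably often. For a $\delta$-ladder $\mathbf h$, define
$$T_{\mathbf h,E}\,e=\sum_{i<\omega_1}w_i(e)h_i,$$
where the sum is pointwise. By (3), $T_{\mathbf h,E}\colon E\to L$ is an isometric embedding, and $\big(D(\mathbf h),T_{\mathbf h,E}(E)\big)$ is a $\delta$-test.

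We define separated families $\mathcal T_\delta$ of $\delta$-tests by recursion on $\delta\in S$. Given the earlier families, let
$$X_\delta=\{x\in L_\delta: x\text{ passes every test in }\mathcal T_\gamma\text{ for every }\gamma\in S\cap\delta\}.$$

Consider all pairs $(H,E)$ with $H\subseteq X_\delta$ a $\delta$-rich set and $E\in\mathcal E$. Such pairs exist, since the unit vectors $\mathbf 1_{\{t\}}$, $t<\delta$, form a $\delta$-rich subset of $X_\delta$. There are at most $2^\delta$ pairs. List them as $(H_\eta,E_\eta)_{\eta<2^\delta}$, with each pair occurring $2^\delta$ times. Choose ladders $\mathbf h^\eta$ by Lemma 5, and put
$$\mathcal T_\delta=\Big\{\big(D(\mathbf h^\eta),\ T_{\mathbf h^\eta,E_\eta}(E_\eta)\big):\eta<2^\delta\Big\}.$$

Finally, define
$$X=\Big\{x\in L: x\text{ passes every test in }\bigcup_{\delta\in S}\mathcal T_\delta\Big\}.$$

By (P2), $X$ is closed under pointwise limits of bounded sequences. In particular, it is a Banach space. By (P1), it contains all the unit vectors $\mathbf 1_{\{t\}}$, so its density is $\kappa$. Also by (P1), $X\cap L_\delta=X_\delta$.

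**Lemma 6.** *If $(D,G)\in\mathcal T_\delta$, then $G\subseteq X$.*

*Proof.* Let $\mathbf h$ be the ladder of this test, with associated ordinals $(\xi_i)$. Every $g\in G$ is a bounded pointwise sum $\sum_{i<\omega_1}u_i$, where $u_i\in X_\delta$ and $\operatorname{supp}u_i\subseteq\operatorname{supp}h_i$. We check that $g$ passes the tests in each $\mathcal T_\gamma$.

If $\gamma>\delta$, this follows from (P1). If $\gamma=\delta$, then $g$ passes its own test, and it passes the others by separation and (P1).

If $\gamma<\delta$, the set $I=\{i:\xi_i<\gamma\}$ is countable, and $g$ agrees with $\sum_{i\in I}u_i$ on $\gamma$. This sum passes every test in $\mathcal T_\gamma$ by (P2). Hence so does $g$. ∎

Now let $Y$ be a dense subspace of $X$, and let $N$ be an equivalent norm on $Y$. Extend $N$ by continuity to an equivalent norm on $X$.

### Step 1: extremal vectors

Call $A\subseteq\kappa$ *small* if $|A|<\kappa$. For small $A$, put
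$$B_A=\{x\in X:\|x\|\le1,\ x|_A=0\},\qquad r(A)=\sup_{x\in B_A}N(x)\in(0,\infty).$$
Enlarging $A$ does not increase $r(A)$, and countable unions of small sets are small. So $r(\cdot)$ attains its infimum. Fix a small set $A$ at which it does, and put $r=r(A)>0$. Then $r(A')=r$ for all small $A'\supseteq A$.

Call $h$ *extremal* if $h\in B_A$ and $N(h)=r$. An extremal vector has $\|h\|=1$.

We claim that for every small set $A'$, some extremal vector vanishes on $A'$. Recursively choose disjointly supported vectors $u_n\in B_{A\cup A'}$ with $N(u_n)>r-1/n$. Their pointwise sum $h$ belongs to $B_{A\cup A'}$. Also $2u_n-h\in B_A$, so
$$2N(u_n)\le N(h)+N(2u_n-h)\le N(h)+r.$$
Letting $n\to\infty$ gives $N(h)\ge r$. Thus $h$ is extremal.

### Step 2: a rich set of extremal vectors

Given a cardinal $\mu<\kappa$, put $\nu=\max(\mu,\omega_2)^+<\kappa$. By Step 1, we can recursively choose $\nu$ disjointly supported extremal vectors. Since $\nu$ is regular and larger than $\operatorname{cf}\kappa$, the supports of $\nu$ of them have a common bound below $\kappa$.

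We can therefore choose a strictly increasing sequence $(\alpha_i)_{i<\omega_1}$ in $\omega_2$, with $|A|<\beth_{\alpha_0}$, such that for each $i$ there are $\beth_{\alpha_i}$ disjointly supported extremal vectors with supports in $\beth_{\alpha_{i+1}}$. Put $\delta=\sup_i\beth_{\alpha_i}$. Then $\delta\in S$ and $|A|<\delta$.

A set of cardinality less than $\beth_{\alpha_i}$ cannot meet all of $\beth_{\alpha_i}$ disjoint supports. Hence
$$H=\{h\in X_\delta:h\text{ is extremal}\}$$
is $\delta$-rich.

### Step 3: isometric copies inside $Y$

Fix $E\in\mathcal E$. The pair $(H,E)$ occurs $2^\delta$ times in the construction of $\mathcal T_\delta$. By Lemma 6, we may apply Lemma 4 to the corresponding tests and the set $A$.

Let $\mathbf h=(h_i)$ be the ladder of the resulting test, let $U$ be the resulting map, and put $V=UT_{\mathbf h,E}\colon E\to Y$. All the $h_i$ are extremal. There is $j<\omega_1$ such that, for all $e\in E$,
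$$\|Ve\|\le\|e\|,\qquad Ve=0\text{ on }A,\qquad Ve=w_i(e)h_i\text{ on }\operatorname{supp}h_i\quad(i\ge j).\tag{4}$$
The first two properties give $N(Ve)\le r\|e\|$.

For each $i$, choose $f_i\in X^*$ with $|f_i|\le N$ and $f_i(h_i)=r$. Suppose that $u\in B_A$ vanishes on $\operatorname{supp}h_i$. Then $h_i\pm u\in B_A$, so
$$r\pm f_i(u)=f_i(h_i\pm u)\le r.$$
Thus $f_i$ annihilates every vector of $X$ that vanishes on $A\cup\operatorname{supp}h_i$. Applying this to $Ve-w_i(e)h_i$ and to $h_l$, we get
$$f_i(Ve)=r\,w_i(e)\quad(i\ge j),\qquad f_i(h_l)=0\quad(l\ne i).\tag{5}$$
By (3) and (5), $N(Ve)\ge r\|e\|$. Hence $V/r$ is an isometric embedding of $E$ into $(Y,N)$. This proves (a).

For (b), take $E=(\mathbb R,|\cdot|)$ and $y=V(1)$. Then $w_i(1)=\pm1$, and each $w_i(1)f_i$ with $i\ge j$ is a norming functional for $y$. These functionals are linearly independent by (5). Their restrictions to $Y$ remain independent because $Y$ is dense.

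The copy of $\ell_\infty^2$ shows that $N$ is neither Gâteaux smooth nor strictly convex. The copy of $\ell_2^2$ shows that it is not polyhedral. Finally, suppose $N=G\circ\Phi$ near $y$, with $\Phi\colon Y\to\mathbb R^k$ linear. Then $N(y+tu)=N(y)$ for $u\in\ker\Phi$ and small $|t|$. So every norming functional for $y$ vanishes on $\ker\Phi$, contradicting (b). Thus $N$ is not LFC. ∎

## 4. Proof of Theorem 2

We repeat the construction with different tests. Call a $\{-1,0,1\}$-valued function a *sign vector*. For each $n\ge1$, fix a partition of $\omega_1$ into uncountable sets $I_1,\dots,I_n$.

Given $n$ and a $\delta$-ladder $\mathbf h$ of sign vectors, partition $D(\mathbf h)$ into the sets
$$D_{k,s}=\bigcup_{i\in I_k}\{t:h_i(t)=s\}\qquad(1\le k\le n,\ s=\pm1).$$
Let $G$ be the span of the indicators of those $D_{k,s}$ that are unbounded in $\delta$. Then $(D(\mathbf h),G)$ is a $\delta$-test. A vector passes it exactly when, for some $\xi<\delta$, it is constant on each $D_{k,s}\setminus\xi$. Consequently, the vectors passing it form an algebra. They are also closed under $x\mapsto\varphi\circ x$ for every bounded $\varphi\colon\mathbb R\to\mathbb R$ with $\varphi(0)=0$.

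Run the recursion of Section 3 with these tests. At stage $\delta$, list the pairs $(H,n)$, each $2^\delta$ times, where $H\subseteq X_\delta$ is a $\delta$-rich set of sign vectors. Call the resulting space $X'$. It is a closed subalgebra of $L$, contains the unit vectors, and is closed under the above compositions and under pointwise limits of bounded sequences.

The indicators of the sets $\{h_i=s\}$ belong to $X_\delta$. So each $g\in G$ has the form $\sum_i u_i$ used in the proof of Lemma 6, and that lemma holds for $X'$.

Let $Y$ be a dense subspace of $X'$ with an equivalent norm $N$. Extend $N$ to $X'$, and define $B_A$ and $r(A)$ as before. For every small $A$, each $x\in B_A$ is the uniform limit, as $m\to\infty$, of
$$\frac1m\sum_{l=1}^m\operatorname{sign}(x)\,\mathbf 1_{\{|x|\ge l/m\}}.$$
These are averages of sign vectors in $B_A$. Thus $r(A)$ is the supremum of $N$ over the sign vectors in $B_A$. In Step 1 we may therefore take the $u_n$, and hence $h$, to be sign vectors. Step 2 then gives $\delta\in S$ with $|A|<\delta$ and a $\delta$-rich set $H$ of extremal sign vectors.

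Apply Lemma 4 to the tests belonging to $(H,n)$, obtaining a ladder $\mathbf h$ and a map $U\colon G\to Y$. Define $T\colon\ell_\infty^n\to G$ by
$$Ta=\sum_{k,s}s\,a_k\mathbf 1_{D_{k,s}},$$
where the sum runs over the unbounded sets $D_{k,s}$. Put $w_i(a)=a_k$ for $i\in I_k$. Then (3) holds, and $V=UT$ satisfies (4) for some $j<\omega_1$. The rest of Step 3 embeds $\ell_\infty^n$ isometrically in $(Y,N)$, and for $n=1$ it gives (b).

Finally, $X'+\mathbb R\mathbf 1_\kappa$ is a closed unital subalgebra of $\ell_\infty(\kappa)$, so it is isometric to some $C(K)$. A dense subspace of this algebra meets the closed hyperplane $X'$ in a dense subspace of $X'$. Apply the preceding argument to this intersection, and extend the norming functionals by the Hahn–Banach theorem. ∎

## 5. Proof of Theorem 3

From now on, $X$ is an arbitrary normed space and $Z$ is a Banach space. The set of points where a function is regular is open. Regularity is preserved by finite sums, by multiplication by regular scalar functions, and by composition with smooth functions.

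A *layer* in $X$ is a family of nonempty compact sets, each contained in a finite-dimensional subspace, whose mutual distances are bounded below by some $d>0$. The union of a layer is closed.

**Lemma 7.** *$X$ has a dense subspace $Y$ that is the union of the members of countably many layers.*

*Proof.* By Riesz's lemma and transfinite recursion, choose unit vectors $e_\alpha$ with
$$\operatorname{dist}\big(e_\alpha,\operatorname{span}\{e_\beta:\beta<\alpha\}\big)\ge\tfrac12,$$
continuing until their span $Y$ is dense.

Suppose $x=\sum_{j=1}^na_je_{\alpha_j}$ with $\alpha_1<\dots<\alpha_n$. Then $|a_n|\le2\|x\|$ and $\|x-a_ne_{\alpha_n}\|\le3\|x\|$. Induction gives
$$\max_j|a_j|\le3^n\|x\|.\tag{6}$$

For $m\ge1$ and a finite set $A$ of indices, put
$$K_{A,m}=\Big\{\sum_{\alpha\in A}a_\alpha e_\alpha:\ \tfrac1m\le|a_\alpha|\le m\text{ for all }\alpha\in A\Big\}.$$
Let $A\ne B$ both have $n$ elements. If $x\in K_{A,m}$ and $x'\in K_{B,m}$, then $x-x'$ has at most $2n$ nonzero coefficients, and one has modulus at least $1/m$. By (6), $\|x-x'\|\ge3^{-2n}/m$.

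Thus $\{K_{A,m}:|A|=n\}$ is a layer for all $n,m\ge1$. These layers, together with the layer consisting of the single set $\{0\}$, cover $Y$. ∎

**Lemma 8.** *Let $F\subseteq X$ be a finite-dimensional subspace, $K\subseteq F$ a compact set, and $W\supseteq K$ an open subset of $X$. Let $f\colon X\to Z$ be continuous and let $\eta>0$. There is a continuous $g\colon X\to Z$ such that:*

*(i) $g=f$ outside $W$, and $\|g-f\|\le\eta$ everywhere;*

*(ii) $g$ is regular at every point of $K$, and at every point of $F$ where $f$ is regular.*

*If $Z=\mathbb R$ and $f$ is $\Lambda$-Lipschitz, then $g$ can be taken $(\Lambda+\eta)$-Lipschitz.*

*Proof.* We may assume $K\neq\emptyset$. Let $P$ be a bounded projection of $X$ onto $F$. Choose a smooth $\chi\colon F\to[0,1]$ that equals $1$ near $K$ and has compact support $C\subseteq W\cap F$. Choose $\rho>0$ such that all points within distance $\rho$ of $C$ lie in $W$. Let $\psi\colon[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\rho/2]$ and to $0$ on $[\rho,\infty)$. Put
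$$\theta(x)=\chi(Px)\,\psi(\|x-Px\|).$$
Then $\theta$ is Lipschitz, vanishes outside $W$, equals $\chi\circ P$ near $F$, and equals $1$ near $K$. Fix $\sigma\in(0,\eta]$ with $\sigma\operatorname{Lip}(\theta)\le\eta$.

We next find an everywhere regular $u\colon X\to Z$ with $\|u-f\|<\sigma$ on $C$. Take finitely many points $p_j\in C$ and smooth functions $\chi_j\ge0$ on $F$, with sum $1$ on $C$, such that $\|f-f(p_j)\|<\sigma$ on $\operatorname{supp}\chi_j$. Then $u(x)=\sum_j\chi_j(Px)f(p_j)$ works.

In the Lipschitz case we choose $u$ differently, so that it is also $\Lambda$-Lipschitz. For $\tau>0$, let $(p_j)$ be a finite $\tau$-net in $C$. Choose $\phi_1,\dots,\phi_k$ in the unit ball of $X^*$ with $\max_l\phi_l(v)\ge\|v\|-\tau$ for all $v\in C-C$. The function
$$u_0(x)=\min_j\max_l\big(f(p_j)+\Lambda\phi_l(x-p_j)\big)$$
satisfies $f-\Lambda\tau\le u_0\le f+2\Lambda\tau$ on $C$. It has the form $M\circ\Phi$, where $\Phi=(\phi_l)\colon X\to\ell_\infty^k$ has norm at most $1$ and $M$ is $\Lambda$-Lipschitz on $\ell_\infty^k$. Taking $\tau$ small and mollifying $M$ gives the required $u$.

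In both cases, let $R$ be the radial retraction of $Z$ onto its closed ball of radius $\sigma$. Define
$$\tilde u=f+R\circ(u-f),\qquad g=(1-\theta)f+\theta\tilde u.$$
Then (i) holds, and $\tilde u=u$ on a neighbourhood of $C$.

Near a point of $K$ we have $g=u$. Near a point of $C$ we have $g=(1-\chi\circ P)f+(\chi\circ P)u$. Near a point of $F\setminus C$ we have $g=f$. This proves (ii).

In the Lipschitz case, $\tilde u=\max\{f-\sigma,\min\{u,f+\sigma\}\}$ is $\Lambda$-Lipschitz. The identity
$$\begin{aligned}g(x)-g(x')={}&(1-\theta(x))\big(f(x)-f(x')\big)+\theta(x)\big(\tilde u(x)-\tilde u(x')\big)\\&+\big(\theta(x)-\theta(x')\big)\big(\tilde u(x')-f(x')\big)\end{aligned}$$
gives $\operatorname{Lip}(g)\le\Lambda+\sigma\operatorname{Lip}(\theta)\le\Lambda+\eta$. ∎

Let $Y$ be given by Lemma 7. Enumerate its layers as $\mathcal K_1,\mathcal K_2,\dots$, and put $M_n=\bigcup\mathcal K_n$.

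### Proof of (a) and (b)

We may assume $\varepsilon\le1$. Starting from $g_0=f$ and $C_0=\emptyset$, we construct continuous maps $g_n\colon X\to Z$ and closed sets $C_n\subseteq X$ such that:

1. $C_{n-1}\cup M_n\subseteq\operatorname{int}C_n$, and $g_n$ is regular at every point of $C_n$;
2. $g_n=g_{n-1}$ on $C_{n-1}$, and $\|g_n-g_{n-1}\|\le2^{-n}\varepsilon$ pointwise;
3. in case (b), $\operatorname{Lip}(g_n)\le\operatorname{Lip}(g_{n-1})+2^{-n}\varepsilon$.

Suppose $g_{n-1}$ and $C_{n-1}$ are given. Let $O$ be the open set of points where $g_{n-1}$ is regular. Choose an open set $V$ with $C_{n-1}\subseteq V\subseteq\overline V\subseteq O$. Let $d>0$ be a lower bound for the distances between distinct members of $\mathcal K_n$. For $K\in\mathcal K_n$, put $\varepsilon_K=\frac12\min_K\varepsilon$ and
$$W_K=\{x\in X\setminus\overline V:\ \operatorname{dist}(x,K)<d/3,\ \varepsilon(x)>\varepsilon_K\}.$$

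Apply Lemma 8 to $g_{n-1}$, the subspace $\operatorname{span}K$, the compact set $K\setminus O$, the open set $W_K$, and $\eta=2^{-n}\varepsilon_K$. The resulting map $g^K$ is regular at every point of $K$, by the two parts of (ii).

Define $g_n=g^K$ on each $W_K$, and $g_n=g_{n-1}$ elsewhere. The sets $W_K$ are at mutual distance at least $d/3$. So near any point, $g_n$ agrees with $g_{n-1}$ or with a single $g^K$. Near a point of $K$, it agrees with $g^K$.

It follows that $g_n$ is continuous, satisfies condition 2, and is regular at every point of $V\cup M_n$. Condition 3 holds locally, and hence globally because $X$ is convex. Since $C_{n-1}\cup M_n$ is closed, normality gives a closed set $C_n$ satisfying condition 1.

The maps $g_n$ converge uniformly to a continuous $g$ with $\|g-f\|\le\varepsilon$ pointwise. In case (b), $\operatorname{Lip}(g)\le\Lambda+\varepsilon$. Since $g=g_n$ on $C_n$, the map $g$ is regular on the open set $\bigcup_n\operatorname{int}C_n\supseteq Y$.

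### Proof of (c)

Let $N$ be an equivalent norm on $Y$, extended to $X$, and let $\varepsilon>0$. By (b), there is a regular Lipschitz function $g$ on $Y$ with $|g-N|\le\varepsilon/3$. Replacing $g(y)$ by $(g(y)+g(-y))/2$, we may assume it is even. Compose it with a smooth function $\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1+\varepsilon/3]$ and $0$ on $[1+2\varepsilon/3,\infty)$. We obtain an even, regular, Lipschitz bump $b\colon Y\to[0,1]$ with
$$b=1\text{ on }\{N\le1\},\qquad b=0\text{ on }\{N\ge1+\varepsilon\}.\tag{7}$$

Now take an open cover of $Y$. Every open cover of a metric space has a locally finite, $\sigma$-uniformly discrete open refinement, by Rudin's proof of Stone's theorem [11]. Let $(V_i)$ be such a refinement. Choose closed subsets $F_i\subseteq V_i$ of $Y$ that cover $Y$, and continuous functions $u_i\colon Y\to[0,1]$ equal to $1$ on $F_i$ and to $0$ outside $V_i$.

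The layers lie in $Y$, so the proof of (a) also applies with $Y$ as the ambient space. It gives regular functions $g_i$ on $Y$ with $|g_i-u_i|\le1/4$. Let $\vartheta\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Then $v_i=\vartheta\circ g_i$ is regular, equals $1$ on $F_i$, and has closed support contained in $V_i$. The functions $v_i/\sum_jv_j$ form the required partition of unity.

### Proof of (d)

We use Leduc's device of integrating a bump along rays; see [5, Section II.5]. With $b$ as in (7), put $q(0)=0$ and
$$I(y)=\int_0^\infty b(ty)\,dt,\qquad q(y)=\frac{1+\varepsilon}{I(y)}\qquad(y\ne0).$$
By (7), $1/N(y)\le I(y)\le(1+\varepsilon)/N(y)$. Hence $N\le q\le(1+\varepsilon)N$. Since $b$ is even, $q(ty)=|t|q(y)$.

Fix $y_0\ne0$. For $y$ near $y_0$, the integral can be restricted to a fixed interval $[0,a]$. By compactness, this interval splits into finitely many closed subintervals $J_l$ such that $b=G_l\circ\Phi_l$ on a neighbourhood of the segment $J_ly_0$. Here $G_l$ is smooth and $\Phi_l$ is a bounded linear map into a finite-dimensional space. For $y$ sufficiently near $y_0$,
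$$I(y)=\sum_l\int_{J_l}G_l(t\,\Phi_ly)\,dt.$$
This is a smooth function of the finitely many vectors $\Phi_ly$. Thus $I$, and therefore $q$, is regular at $y_0$. ∎

## 6. A remaining question

We have not determined the least density of a counterexample. Under Martin's Maximum, every Banach space of density $\omega_1$ has a fundamental biorthogonal system, by a theorem of Todorčević. Such a space then has a dense subspace with a $C^\infty$-smooth norm [3]. Is there consistently a counterexample of density $\omega_1$?
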